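\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{Regular orbits of primitive linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
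Which primitive linear groups over a finite field have a regular orbit on vectors? Existing classifications concern groups that are almost quasisimple or soluble. We consider an arbitrary primitive linear group, acting on any number of copies of its module. An elementary operation, castling, shrinks the module without changing the answer. We prove that if no more castling is possible and the dimension is large, then there is a regular orbit unless a classical or alternating component acts on too few copies of its natural module, or the group lies in one of nine explicit families. As a consequence, we determine the base size of every primitive linear group $G\leq\GL(V)$ of large dimension to within one, and show that $G$ has a regular orbit whenever $|G|^2\leq |V|$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $V$ be a finite vector space of characteristic $p$, and let $G\leq \GL_{\F_p}(V)$. The \textit{base size} $b(G)$ is the least number of vectors whose pointwise stabiliser in $G$ is trivial. Equivalently, it is the least $k$ for which $G$ has a \textit{regular orbit} on the direct sum $V^k$. If $G$ is irreducible, then $V{:}G$ is a primitive permutation group with base size $b(G)+1$. The affine case of the classification of primitive groups with a base of size $2$ is therefore the question of which irreducible groups have a regular orbit.

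Hall, Liebeck and Seitz \cite[Theorem 6]{HLS} showed that, apart from finitely many examples, an irreducible quasisimple group without a regular orbit is of Lie type in characteristic $p$, or is an alternating group on its fully deleted permutation module. Precise lists have since been found for groups close to quasisimple: see \cite{Goo,KP} for $p'$-groups, \cite{FOS} for alternating groups, \cite{FMOW} for sporadic groups, and \cite{Lee1,Lee2} for groups of Lie type. Soluble primitive linear groups are treated in \cite{YVV}. For general primitive linear groups, where tensor products, subfields and field automorphisms all intervene, the published results are upper bounds on $b(G)$. Liebeck and Shalev \cite{LS02,LS14} proved that $b(G)\leq C\log|G|/\log|V|+C$ for a constant $C$, and Halasi, Liebeck and Mar\'oti \cite{HLM} obtained $b(G)\leq 2\log|G|/\log|V|+25$ for all irreducible groups. Bounds of this form do not detect a regular orbit. In this paper we address the regular orbit problem itself, for all primitive linear groups of large dimension.

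Let $G$ be \textit{primitive} on $V$: it is irreducible over $\F_p$ and preserves no proper direct sum decomposition. Choose a subfield $F\cong\F_q$ of $\End_{\F_p}(V)$ that is maximal subject to being normalised by $G$. Then $G$ acts $F$-semilinearly on each $V^k$, and the \textit{dimension} of such a module is its dimension over $F$.

A \textit{component} of $G$ is a quasisimple subnormal subgroup $S$. If $V$ is a direct sum of $c$ copies of an irreducible $\F_pS$-module $U$, then $c$ is the \textit{multiplicity} of $S$. We call $S$ \textit{natural} in the following two cases.
\begin{itemize}
\item \textit{Classical.} $U$ has dimension $a$ over a field $K$, and $S$ is $\SL(U)$ with $a\geq 3$, or one of $\Sp(U)$, $\SU(U)$, $\Omega(U)$ with $a\geq 9$. We write $\I_a(|K|)$ for any of the last three groups.
\item \textit{Alternating.} $S=A_m$ with $m\geq 10$, and $U$ is the fully deleted permutation module over $K=\F_p$.
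\end{itemize}
In the classical case, let $M$ be the group of elements of $G$ lying in the $\F_p$-span of $S$, which is $\End_K(U)$. Put $\delta=0$ if $S$ is $\SL(U)$ or $\Sp(U)$. If $S=\SU(U)$, put $\delta=1$ when every isometry in $M$ lies in $S$, and $\delta=0$ otherwise. If $S=\Omega(U)$, put $\delta=2$ when $|K|\leq 3$ and every isometry in $M$ lies in $S$, and $\delta=1$ otherwise.

Suppose that $G$ has a normal natural component $\SL_a(K)$ with $a<c<2a$. In \S\ref{s:castling} we replace it by $\SL_{c-a}(K)$. This produces a group acting on an $F$-space of smaller dimension, which has a regular orbit precisely when $G$ does. The operation is a finite version of the \textit{castling} transform of invariant theory \cite{SK}. Starting from a primitive group on $k\geq 1$ copies of its module, we castle until this is no longer possible, and call the result a \textit{reduced pair}. It suffices to solve the regular orbit problem for reduced pairs.

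\begin{thm}
\label{main}
There is an absolute constant $d_0$ with the following property. If $(G,V)$ is a reduced pair of dimension at least $d_0$ over $F=\F_q$, then $G$ has a regular orbit on $V$ unless one of the following holds.
\begin{enumerate}
\item[(i)] $G$ has a normal natural classical component with $c<a-\delta$.
\item[(ii)] $G$ has a normal natural component $\SL_a(K)$ with $c=a$.
\item[(iii)] $G$ has a normal natural component $A_m$ with $p^c<m+100c$.
\item[(iv)] $G$ has a component, or a pair of components, listed in Table~$\ref{tab:main}$.
\end{enumerate}
\end{thm}

\begin{table}[!ht]
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{l l l l}
\hline
$S_1$ & $S_2$ & $t$ & Conditions\\
\hline
$\SL_a(q)$ & $\SL_a(q)$ & $1,2$ & \\
$\SL_a(q^{1/2})$ & $\SL_a(q^{1/2})$ & $1$ & \\
$\SL_a(q)$ & $\SL_{2a}(q^{1/4})$ & $1$ & \\
$\SL_a(q^{1/2})$ & $\I_{a+j}(q)$ & $1$ & $0\leq j\leq 2$\\
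$\SL_a(q)$ & $\I_{2a+j}(q^{1/2})$ & $1$ & $0\leq j\leq 2$\\
$\I_a(q)$ & $\I_{a+j}(q)$ & $1$ & $0\leq j\leq 2$\\
\hline
\end{tabular}

\bigskip
\begin{tabular}{l l l}
\hline
Group & Module & $c$\\
\hline
$\SL(U)$ & $\Lambda^2U$, $S^2U$ ($p$ odd), $H(U)$ & $1,2$\\
$\SL(U)$ & $U\otimes U^\sigma$ ($\sigma^2\neq 1$), $U^*\otimes U^{\sigma}$ & $1$\\
$\Sp(U)$, $\SU(U)$, $\Omega(U)$ & $\Lambda^2U$, $S^2U$ ($p$ odd), $H(U)$ & $1$\\
\hline
\end{tabular}
\medskip
\caption{The families in Theorem~\ref{main}(iv)}
\label{tab:main}
\end{table}

In the upper part of Table~\ref{tab:main}, $S_1$ and $S_2$ are natural components of dimensions $a_1$ and $a_2$, and $\dim_F(V)=ta_1a_2$. In the lower part, the component is a central quotient of the given group, and $V$ is the sum of $c$ copies of the non-trivial composition factor of the given module. Here $\sigma\in\Aut(K)$, and $H(U)$ is the space of Hermitian tensors: this is $U\otimes U^\sigma$ for $\sigma$ of order $2$, realised over the fixed field of $\sigma$.

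In case (i) there is never a regular orbit (Lemma~\ref{kernel}). In case (ii) there is one precisely when $G/\SL_a(K)$ has a regular orbit on the non-zero vectors of a certain $1$-dimensional $K$-space (see \S\ref{s:castling}). In case (iii) there is none if $p^c\leq m-2$. Thus the problem is settled in large dimension, except for the interval $m-1\leq p^c<m+100c$ and the families in Table~\ref{tab:main}, which we do not decide. In every row of the table $|G|\geq |V|^{1-o(1)}$, and both outcomes occur in the table. For instance, $\Sp(U)$ on $\Lambda^2U$ is too large to have a regular orbit. On the other hand, for distinct odd primes $a$ and $p$, an irreducible self-adjoint operator of trace zero is a regular vector for $\Omega_a(p)$ on $S^2U$. We do not compute $d_0$.

Since Theorem~\ref{main} applies to every $V^k$, it yields base sizes. For example, if $a\geq a'\geq 10$ and $a$ is large, then $\Sp_a(q)\otimes\Sp_{a'}(q)$ has base size exactly $\max\{2,\lceil a/a'\rceil\}$. In general, let $\beta(G)$ be the largest of the lower bounds
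$$\left\lceil \frac{\log|G|}{\log|V|}\right\rceil,\qquad \left\lceil \frac{a-\delta}{c}\right\rceil,\qquad \left\lceil \frac{\log_p(m-1)}{c}\right\rceil$$
for $b(G)$, where the last two range over the natural classical and alternating components.

\begin{thm}
\label{base}
If $G$ is primitive on $V$ and $\dim_F(V)$ exceeds a certain absolute constant, then
$$\beta(G)\leq b(G)\leq\beta(G)+1\qquad\text{and}\qquad b(G)\leq\left\lceil\frac{2\log|G|}{\log|V|}\right\rceil.$$
In particular, if $|G|^2\leq|V|$, then the affine group $V{:}G$ has base size $2$.
\end{thm}

The second bound is attained by $\Omega_a(p)$ on its natural module when $p\geq5$. We also obtain the theorem of Hall, Liebeck and Seitz with ``primitive'' in place of ``quasisimple''.

\begin{cor}
\label{hls}
With finitely many exceptions, a primitive linear group without a regular orbit is a subgroup of $\GammaL_1(q)$, or has a component of Lie type in characteristic $p$, or satisfies Theorem~$\ref{main}$\textup{(iii)}.
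\end{cor}

Theorem~\ref{main} is an analogue for finite groups of the classification, by \'Elashvili \cite{Ela} and Popov \cite{Pop}, of the irreducible representations of complex semisimple groups with non-trivial generic stabiliser. For simple algebraic groups in any characteristic, see \cite{GL}.

The idea of the proof is as follows. The module is a tensor product, and we give each factor a weight, namely its contribution to $\log|G|/\log|V|$. At most two factors have a weight that is not negligible. The delicate case is that of two classical groups, where the total weight can be arbitrarily close to $1$ and counting fixed vectors breaks down. After castling, however, both weights are at most $1/2$, and their product is the reciprocal of an integer. If this integer is $4$, then the pair lies in Table~\ref{tab:main}. Otherwise the total weight is at most $9/10$, and a careful count succeeds. This dichotomy is modelled on Kac's use of reflections and the fundamental region for quivers \cite{Kac}. Indeed, the first three rows of the table are forms of Kronecker's problem on pencils and of the four subspace problem.

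We set up tensor decompositions in \S\ref{s:prelim} and castling in \S\ref{s:castling}. The counting bounds are in \S\ref{s:bounds}, and the factors of large weight are identified in \S\ref{s:large}, using the classification of finite simple groups. Theorem~\ref{main} is proved in \S\ref{s:main}, and Theorem~\ref{base} and Corollary~\ref{hls} in \S\ref{s:base}.

\section{Preliminaries}
\label{s:prelim}

Let $V$ have dimension $d$ over $F=\F_q$, and let $Z$ be the group of scalars. For $G\leq\GammaL(V)$, put $G_0=G\cap\GL(V)$. Maps act on the right. We need a class of groups that is closed under castling. Call $(G,V)$ \textit{admissible} if there are a decomposition
$$V=V_0\otimes V_1\otimes\cdots\otimes V_n\qquad(n\geq0)$$
over $F$ and absolutely irreducible groups $S_i\leq\GL(V_i)$ with $d_i:=\dim V_i\geq2$, for $1\leq i\leq n$, such that the following hold.
\begin{enumerate}
\item[(A1)] The quasisimple $S_i$ are precisely the components of $G$. For every other $S_i$, either $ZS_i/Z$ is abelian or $d_i=2$.
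\item[(A2)] $G$ permutes the groups $ZS_i$ by conjugation, and $C_{G_0}(S_1\cdots S_n)\leq Z$.
\item[(A3)] The image of $G_0$ in $\PGL(V_0)$ has no non-trivial cyclic subgroup normalised by $G$.
\end{enumerate}
We call the $S_i$ the \textit{factors}. The next argument is standard (compare \cite{LS02}).

\begin{lemma}
\label{admissible}
If $G$ is primitive on $V$ and $F$ is chosen as in \S$\ref{s:intro}$, then $(G,V^k)$ is admissible for all $k\geq1$.
\end{lemma}

\begin{proof}
Let $Z\leq N\leq\GL(V)$, where $G$ normalises $N$. Since $NG$ is primitive, $V$ is a homogeneous $\F_pN$-module. So $N$ spans a simple algebra. Its centre is a field that contains $F$ and is normalised by $G$, and hence equals $F$. Thus $N$ spans a full matrix algebra over $F$. In particular, $N=Z$ if $N$ is abelian.

Let $R$ be the Fitting subgroup of $ZG_0$. Its characteristic abelian subgroups lie in $Z$, so $R$ has class at most $2$ and $R/Z$ is abelian. The components of $ZG_0$ are those of $G$. Each spans a semisimple $F$-algebra, by Clifford's theorem. The centre of this algebra is central in the span of the product of all the components, and so equals $F$. Take the $S_i$ to be the components, together with $R$ if $R\neq Z$. They span commuting full matrix algebras, which gives the decomposition of $V$ and (A1). The generalised Fitting subgroup $ZS_1\cdots S_n$ of $ZG_0$ contains its own centraliser and has centre $Z$, which gives (A2). A cyclic subgroup of $\PGL(V_0)$ has abelian preimage in $\GL(V_0)$, so (A3) follows from the first paragraph. For $V^k$, replace $V_0$ by $V_0\otimes F^k$.
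\end{proof}

Let $S=S_i$ be a natural component in an admissible pair. Its $\F_p$-span is $\End_K(U)$. As $V_i$ is absolutely irreducible, $K\leq F$ and $V_i=U\otimes_KF$. Thus
\begin{equation}
\label{UW}
V=U\otimes_KW,\qquad W=\bigotimes_{j\neq i}V_j,\qquad c=\dim_KW=[F:K]\,d/d_i.
\end{equation}
By the Skolem--Noether theorem, an element of $G$ normalising $S$ has the form $x\otimes y$, where $x$ and $y$ are semilinear for the same automorphism of $K$. The map $y$ is also $F$-semilinear. The pair $(x,y)$ is unique up to replacement by $(\lambda x,\lambda^{-1}y)$ with $\lambda\in K^*$.

For a classical group $S$ on $U=K^a$, let $\Delta$ and $\Gamma$ be its normalisers in $\GL(U)$ and $\GammaL(U)$. Put $\theta=1$ if $S=\SL(U)$, and $\theta=1/2$ otherwise, so that $|S|=|K|^{\theta a^2+O(a)}$. Let $a\geq9$. If $\theta=1/2$, then $\Delta$ and $\Gamma$ consist of the similarities and semisimilarities of the form, whose associated sesquilinear form $B$ is non-degenerate. The group $\Aut(S/Z(S))$ is $\Gamma/K^*$, extended by the inverse-transpose map if $\theta=1$; see \cite[Chapter 2]{KL}.

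\begin{lemma}
\label{kernel}
Let $S$ be a natural classical component, with $M$ and $\delta$ as in \S$\ref{s:intro}$. Then $M$ has a regular orbit on $U^c$ if and only if $c\geq a-\delta$. In that case the regular orbits cover a proportion at least $1/(C|K|)$ of $U^c$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We have $S\leq M\leq\Delta$, and the stabiliser of a tuple is the pointwise stabiliser of its span $Y$. If $S$ is $\SL(U)$ or $\Sp(U)$, then this contains a transvection unless $Y=U$. In the other cases put $X=Y^\perp$.

Let $S=\SU(U)$. If $X$ contains a non-zero isotropic vector, as it does when $\dim X\geq2$, then a transvection in $S$ fixes $Y$ pointwise. If $X$ is a non-degenerate $1$-space, then the pointwise stabiliser of $Y$ in $\Delta$ is $\Isom(X)$, a complement to $S$ in $\Isom(U)$. It meets $M$ trivially precisely when $M\cap\Isom(U)=S$.

Let $S=\Omega(U)$. If $\dim X\geq3$, or $X$ is a degenerate $2$-space, then $X$ contains a singular vector $e\neq0$ and a vector $f\in e^\perp\setminus\langle e\rangle$. The associated Eichler transformation lies in $S$ and fixes $Y$ pointwise. If $X$ is a non-degenerate $2$-space of type $\pm$, then the pointwise stabiliser $\Isom(X)$ maps onto $\Isom(U)/S$ with kernel of order $(|K|\mp1)/(2,|K|-1)$. It meets $M$ trivially precisely when the type is $+$, $|K|\leq3$ and $M\cap\Isom(U)=S$. Finally, if $X=\langle e\rangle$ is singular, then the pointwise stabiliser is trivial, since $u\mapsto u+\lambda B(u,e)e$ preserves the quadratic form only when $\lambda=0$.

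This proves the first claim. The first $a-\delta$ entries of a random tuple are linearly independent with probability at least $1/4$. Among the subspaces of codimension $\delta$, those with trivial pointwise stabiliser found above form a proportion at least $4/(C|K|)$, for a suitable $C$. The second claim follows.
\end{proof}

If $S=A_m$ is natural, then $V=U\otimes_{\F_p}W$ is the space of tuples in $W^m$ with sum zero, modulo its constant tuples. When $|W|=p^c\leq m-2$, every tuple is fixed by a non-trivial even permutation, so there is no regular orbit.

\section{Castling}
\label{s:castling}

Let $(G,V)$ be admissible with a normal natural component $S=\SL(U)$, and write $V=U\otimes_KW$ as in \eqref{UW}. Fix a basis $u_1,\ldots,u_a$ of $U$. Taking exterior powers over $K$, we have a $G$-equivariant map
$$\pi:V\to\Lambda^aU\otimes\Lambda^aW,\qquad \sum_j u_j\otimes w_j\mapsto(u_1\wedge\cdots\wedge u_a)\otimes(w_1\wedge\cdots\wedge w_a).$$
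Let $\mathcal D$ be the set of non-zero elements of its image. The stabiliser of $v$ in $S$ is trivial precisely when $\pi(v)\neq0$, and the fibres over $\mathcal D$ are $S$-orbits. Hence $G$ has a regular orbit on $V$ if and only if some point of $\mathcal D$ has trivial stabiliser in $G/S$. When $c=a$, the set $\mathcal D$ consists of the non-zero vectors of a $1$-space, and this is the criterion promised for Theorem~\ref{main}(ii).

Now let $a<c<2a$. Let $U^\sharp$ be a $K$-space of dimension $a^\sharp=c-a$, and fix an identification of the $1$-spaces $\Lambda^{a^\sharp}U^\sharp$ and $\Lambda^aU\otimes\Lambda^cW$. Let $W^*=\Hom_K(W,K)$, and write $y^*$ for the contragredient of $y$. Define $V^\sharp=U^\sharp\otimes_KW^*$ and
$$G^\sharp=\{x^\sharp\otimes y^*: x\otimes y\in G,\ x^\sharp\in\GammaL(U^\sharp),\ \Lambda^{a^\sharp}x^\sharp=\Lambda^ax\otimes\Lambda^cy\}.$$
Replacing $(x,y)$ by $(\lambda x,\lambda^{-1}y)$ replaces $(x^\sharp,y^*)$ by $(\lambda^{-1}x^\sharp,\lambda y^*)$, so the choice of $(x,y)$ is immaterial. The group $G^\sharp$ has $S^\sharp=\SL(U^\sharp)$ as a normal subgroup. We say that $(G^\sharp,V^\sharp)$ is obtained by \textit{castling} $(G,V)$.

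\begin{lemma}
\label{castle}
The pair $(G^\sharp,V^\sharp)$ is admissible over $F$, and has smaller dimension than $(G,V)$. The group $G^\sharp$ has a regular orbit on $V^\sharp$ if and only if $G$ has one on $V$.
\end{lemma}

\begin{proof}
Define $\mathcal D^\sharp\subseteq\Lambda^{a^\sharp}U^\sharp\otimes\Lambda^{a^\sharp}W^*$ in the same way as $\mathcal D$. Contraction is an isomorphism $\Lambda^cW\otimes\Lambda^{a^\sharp}W^*\to\Lambda^aW$ under which the decomposable vectors correspond. It identifies $\mathcal D^\sharp$ with $\mathcal D$, and by construction $G$ and $G^\sharp$ induce the same permutation group on this set. If $x\otimes y$ acts trivially on $\mathcal D$, then it is $K$-linear and $y$ fixes every $a$-subspace of $W$. So we may take $y=1$, and then $\det x=1$. Thus the kernel of $G$ on $\mathcal D$ is $S$, and likewise that of $G^\sharp$ is $S^\sharp$. Hence $G/S\cong G^\sharp/S^\sharp$, and the claim about regular orbits follows. (If $a^\sharp=1$, then $S^\sharp=1$ and $\mathcal D^\sharp=V^\sharp\setminus\{0\}$, so the same criterion applies.)

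The trace map from $F$ to $K$ identifies $W^*$ with the $F$-dual of $W$. Therefore $V^\sharp$ is the tensor product of $U^\sharp\otimes_KF$ and the duals of the spaces $V_j$ in $W$. Its dimension is $da^\sharp/a<d$. As factors we take $S^\sharp$, if $a^\sharp\geq2$, and the contragredients of the $S_j\neq S$.

A component of $G$ other than $S$ centralises $S$, so it acts on $W$ alone, and it does so with determinant $1$ over $K$. Its contragredient therefore lies in $G^\sharp$, and is subnormal there because $G/S\cong G^\sharp/S^\sharp$. The same argument applies in the other direction, so (A1) holds. Condition (A3) and the first part of (A2) are immediate. Let $C$ be the centraliser of the new factors in $G_0^\sharp$. Its elements have the form $1\otimes y^*$ with $y\in\GL(V_0)$. If $\det_Ky=1$, then $1\otimes y\in G_0$, so $y\in Z$ by (A2) for $G$. Hence $CZ/Z$ is cyclic, and (A3) gives $C\leq Z$.
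\end{proof}

In particular, every reduced pair is admissible.

\section{Some counting bounds}
\label{s:bounds}

Let $x$ be an invertible linear map of an $a$-dimensional space. Let $\rho(x)a$ be the codimension of a largest eigenspace of $x$ over the algebraic closure, and let $\kappa(x)a^2$ be the dimension of the centraliser algebra of $x$. Both numbers are unchanged by scalar multiples, duals and field automorphisms. Also $\rho(x^{-1})=\rho(x)$ and $\rho(xx')\leq\rho(x)+\rho(x')$. Implied constants in this section and the next are absolute.

For $g\in\GL(V)$, let $e(g)$ be the proportion of vectors fixed by some element of $Zg$. Then
\begin{equation}
\label{eigen}
e(g)\leq q|V|^{-\rho(g)},\qquad\text{and}\qquad e(g)\leq2|V|^{-\rho(g)}\ \text{ if }\rho(g)<1/2.
\end{equation}
Indeed, in the second case the eigenspaces other than the largest span a space of dimension at most $\rho(g)d$.

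\begin{lemma}
\label{tensor}
Let $x$ and $y$ be invertible linear maps.
\begin{enumerate}
\item $\rho(x\otimes y)\geq\max\{\rho(x),\rho(y)\}$.
\item $\rho(x\otimes y)\geq1-\sqrt{\kappa(x)\kappa(y)}$.
\item If $\rho(x),\rho(y)\leq1/2$, then $\rho(x\otimes y)\geq\rho(x)+\rho(y)-2\rho(x)\rho(y)$.
\item $\kappa(x\otimes y)\leq\kappa(x)\leq1-\rho(x)$.
\item If $x:U_1\to U_2$ and $y:U_2\to U_1$, where $\dim U_i=a$, then the map $z:u_1\otimes u_2\mapsto u_2y\otimes u_1x$ satisfies $\rho(z)\geq1/2-1/(2a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ have dimension $a$, and let $a\,\xi_{\lambda,j}(x)$ be the number of its Jordan blocks with eigenvalue $\lambda$ and size at least $j$. The numbers $\xi_{\lambda,j}(x)$ have sum $1$, maximum $1-\rho(x)$, and sum of squares $\kappa(x)$. In every characteristic, the tensor product of Jordan blocks of sizes $i$ and $j$ has $\min\{i,j\}$ blocks. So the $\mu$-eigenspace of $x\otimes y$ has relative dimension
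$$\sum_{\lambda,j}\xi_{\lambda,j}(x)\,\xi_{\mu/\lambda,j}(y).$$
This gives (1), and (2) follows from the Cauchy--Schwarz inequality. Write $\rho=\rho(x)$ and $\rho'=\rho(y)$. The sum is at most $(1-\rho)(1-\rho')+\rho\rho'$ if the two maxima occur in the same term, and at most $(1-\rho)\rho'+\rho(1-\rho')$ otherwise. The first bound is the larger when $\rho,\rho'\leq1/2$, proving (3). The second inequality in (4) is clear. For the first, $\kappa(x\otimes y)$ is the relative dimension of the fixed space of $x\otimes x^*\otimes y\otimes y^*$. By (1) and (2), this is at most $1-\rho(x\otimes x^*)\leq\kappa(x)$.

For (5), identify $U_1$ with $U_2$ by means of $x$. Over the algebraic closure, choose a basis in which $y_{jk}=0$ for $j<k$. The coordinates of a $\mu$-eigenvector of $z$ satisfy $\mu A_{ki}=\sum_{j\geq k}A_{ij}y_{jk}$, so they are determined by the $A_{ij}$ with $i\leq j$.
\end{proof}

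\begin{lemma}
\label{forms}
Let $x\in\GL(U)$, where $\dim U=a$, and let $\mu$ be a non-zero scalar. Consider the forms on $U$ of one kind \textup{(}alternating, symmetric, Hermitian or quadratic\textup{)} that $x$ multiplies by $\mu$. Such a form is determined by its values on a fixed list of at most $\kappa(x)a^2/2+2a$ arguments.
\end{lemma}

\begin{proof}
Let $U=\bigoplus U_i$ be the cyclic decomposition given by the invariant factors of $x$, with generators $u_i$ and dimensions $m_1\geq m_2\geq\cdots$. Then $\kappa(x)a^2=\sum_{i,j}\min\{m_i,m_j\}$. Since $B(u_ix^k,u)=\mu^kB(u_i,ux^{-k})$, a sesquilinear form $B$ as above is determined by the values $B(u_i,u)$, where $i\leq j$ and $u$ runs through a basis of $U_j$. There are $\sum_{i\leq j}m_j=(\kappa(x)a^2+a)/2$ of these. A quadratic form is determined by its polarisation and its values on the $u_i$.
\end{proof}

Estimates of the following kind are familiar from the study of conjugacy classes in classical groups. We give a direct proof, since we need them uniformly in $K$ and in the characteristic.

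\begin{lemma}
\label{classical}
Let $S$ be a classical group on $U=K^a$, where $a\geq9$.
\begin{enumerate}
\item At most $|K|^{\theta(1-\kappa)a^2+O(a)}$ elements $x\in\Delta/K^*$ have $\kappa(x)\geq\kappa$.
\item If $0\leq s\leq a/4$, then at most $|K|^{\theta(2as-s^2)+O(s)}$ elements $x\in\Delta/K^*$ have $\rho(x)=s/a$.
\item If $r\leq7$ is prime, then at most $|K|^{\theta(1-1/r)a^2+O(a)}$ automorphisms $\alpha$ of $S/Z(S)$ have $\alpha^r=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\GL(U)$ has at most $|K|^a$ classes. A proportion at least $2^{-a}$ of the centraliser algebra of $x$ consists of units, so $|C_{\GL(U)}(x)|\geq|K|^{\kappa(x)a^2-a}$. This suffices if $\theta=1$. If $\theta=1/2$, then the number of $\GL(U)$-conjugates of $x$ that normalise $S$ is at most
\begin{equation}
\label{conj}
f(x)\,|\Isom(U)|\,/\,|C_{\GL(U)}(x)|,
\end{equation}
where $f(x)$ counts the forms of the relevant kind that $x$ preserves up to a scalar. Now $f(x)\leq|K|^{\kappa(x)a^2/2+O(a)}$ by Lemma~\ref{forms}, and (1) follows.

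(2) The eigenvalue of the largest eigenspace lies in $K$, so we may assume that $1-x$ has rank $s$. There are at most $|K|^{s(a-s)+s}$ choices for its image $Y$. If $\theta=1$, then there are at most $|K|^{as}$ choices of $x$ for each $Y$. If $\theta=1/2$, then $x$ is an isometry, as its fixed space is not totally isotropic. It is determined by its Wall form \cite{Wall}, which is defined on $Y$ by $\chi(u-ux,y)=B(u,y)$. We have $\chi(y,y')\pm\overline{\chi(y',y)}=B(y,y')$, where the sign and the conjugation are those of $B$. So there are at most $|K|^{s(s+1)/2}$ choices for $\chi$.

(3) If $\alpha$ comes from $x\in\Delta$, then the minimal polynomial of $x$ has degree at most $r$. At most $r$ of the numbers $\xi_{\lambda,j}(x)$ are then non-zero, so $\kappa(x)\geq1/r$ and (1) applies.

Suppose that $\alpha$ comes from $x\in\Gamma\setminus\Delta$. The associated field automorphism $\sigma$ has order $r$. Since norms are surjective, we may assume that $x^r=1$. By Hilbert's Theorem 90, $x$ fixes a basis of $U$. So the maps $x$ with given $\sigma$ are conjugate under $\GL(U)$, with centraliser $\GL_a(|K|^{1/r})$. This suffices if $\theta=1$. If $x$ is a semisimilarity of a form with multiplier $\mu$, then each coefficient $b$ of that form in the fixed basis satisfies $b=\mu b^\sigma$. Hence there are at most $|K|^{a^2/(2r)+O(a)}$ such forms, and \eqref{conj} gives the result for $\theta=1/2$.

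In the remaining case $\theta=1$, $r=2$ and $\alpha$ comes from a polarity. There are at most $|K|^{a^2/2+O(a)}$ polarities.
\end{proof}

For a factor $S_i$ of an admissible pair, let $N_i$ be the normaliser of $ZS_i/Z$ in $\PGL(V_i)$. The next bound is cruder, but it holds for every factor.

\begin{lemma}
\label{crude}
There is an absolute constant $C$ such that, for all $\rho\geq0$, at most $|N_i|^{C\rho}$ elements $x\in N_i$ have $\rho(x)\leq\rho$. If $ZS_i/Z$ is abelian, then $\log|N_i|=O(\log^2d_i)$.
\end{lemma}

\begin{proof}
Put $T=ZS_i/Z$. If every non-trivial $x\in N_i$ has $\rho(x)\geq1/4$, then $C=4$ will do. This covers the case $d_i=2$.

Suppose that $T$ is abelian. By absolute irreducibility, the commutator pairing $T\times T\to Z$ is non-degenerate. It follows that $|T|=d_i^2$ and $C_{N_i}(T)=T$, which gives the bound on $|N_i|$. A non-scalar element $y$ of $ZS_i$ is conjugate to $\lambda y$ for some scalar $\lambda\neq1$, so $\rho(y)\geq1/2$. Each $x\in N_i\setminus T$ has a non-trivial commutator with an element of $T$, so $\rho(x)\geq1/4$.

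Finally let $T$ be non-abelian simple, so that $T\leq N_i\leq\Aut(T)$. Put $X_\rho=\{x\in N_i:\rho(x)\leq\rho\}$. By Liebeck and Shalev \cite[Theorem 1.1]{LS01}, there is a constant $C_0$ such that every normal subset $X$ of $T$ with $|X|>1$ satisfies $X^j=T$ whenever $j\geq C_0\log|T|/\log|X|$. Two generators of $T$ have no common eigenvector, so one of them has $\rho(x)\geq1/2$. Thus $(X_\rho\cap T)^j=T$ forces $j\rho\geq1/2$, and hence
$$|X_\rho\cap T|\leq|T|^{2(C_0+1)\rho}.$$
Suppose that $X_\rho\neq\{1\}$. Taking a commutator, we see that $X_{2\rho}\cap T$ contains a non-trivial class of $T$. Every proper subgroup of $T$ has index at least $|\Out(T)|$ (see \cite[Lemma 2.7]{AG}), so $|\Out(T)|\leq|X_{2\rho}\cap T|$. Each coset of $T$ contains at most $|X_{2\rho}\cap T|$ elements of $X_\rho$. Therefore $|X_\rho|\leq|X_{2\rho}\cap T|^2\leq|T|^{8(C_0+1)\rho}$.
\end{proof}

The last lemma of this section deals with alternating components.

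\begin{lemma}
\label{subsets}
Let $W=\F_p^c$ and $Q=p^c$. If $Q$ is sufficiently large and $100c\leq k\leq Q/2$, then $W$ has a $k$-subset with sum zero and trivial setwise stabiliser in $\AGL(W)$.
\end{lemma}

\begin{proof}
Any $(k-3)$-subset $A$ extends to a $k$-subset with sum zero. Indeed, choose $y\notin A$ such that $\tau=-y-\sum_{u\in A}u$ is non-zero. Then choose $z$ such that $z$ and $\tau-z$ are distinct and lie outside $A\cup\{y\}$; this excludes at most $2(k-2)+1<Q$ values of $z$. A $k$-subset shares $k-3$ points with at most $Q^6$ $k$-subsets, so a proportion at least $Q^{-6}$ of the $k$-subsets have sum zero. We show that a smaller proportion are invariant under some $1\neq g\in\AGL(W)$. Note that $|\AGL(W)|\leq Q^{c+1}$.

Suppose that $k>Q^{1/4}$. Since $g$ moves at least $Q/2$ points, there are at least $Q/6$ disjoint $2$-subsets $\{u,ug\}$. Choose each point of $W$ independently with probability $k/Q$. The resulting set has size $k$ with probability at least $1/(Q+1)$, and is $g$-invariant with probability at most $(1-k/Q)^{Q/6}\leq\exp(-k/6)$. Now $(Q+1)Q^{c+1}\exp(-k/6)<Q^{-6}$.

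Suppose that $k\leq Q^{1/4}$. Then $k$ independent random points are distinct with probability at least $1/2$. Let $g$ fix a proportion $\phi$ of $W$. Summing over the permutations that $g$ might induce on the chosen points, we see that they are distinct and form a $g$-invariant set with probability at most
$$\sum_{f=0}^k\binom kf\phi^fk^{k-f}Q^{-(k-f)/2}\leq(\phi+Q^{-1/4})^k.$$
The elements with $\phi\leq Q^{-1/8}$ contribute at most $Q^{c+1-k/9}\leq Q^{-9}$ in total. If $\phi=p^{-j}>Q^{-1/8}$, then there are at most $Q^{3j}$ choices for $g$, each contributing at most $\phi^{k/2}\leq Q^{-50j}$. The result follows on summing over $j\geq1$.
\end{proof}

\section{Large factors}
\label{s:large}

Consider a classical group on $U=K^a$, where $a$ is large. Over $\overline{\F}_p$, we refer to the Galois conjugates of $U$ and $U^*$ as its \textit{natural modules}. A \textit{quadratic module} is the non-trivial composition factor of $U_1\otimes U_2$, where $U_1\not\cong U_2$ are natural, or of $\Lambda^2U_1$, or of $S^2U_1$ with $p$ odd. In the last two cases we put $U_2=U_1$. At most two trivial composition factors are discarded in each case. By Steinberg's theorems \cite[\S5.4]{KL}, the module determines the unordered pair $\{U_1,U_2\}$.

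The group $\Aut(K)$ permutes the natural modules semiregularly. So the smallest field over which a quadratic module is realised is $K$, unless an involution of $\Aut(K)$ interchanges $U_1$ and $U_2$, in which case it is the fixed field of that involution. The underlying irreducible module $Y$ over $\F_p$ therefore satisfies
\begin{equation}
\label{sizeY}
|Y|=\begin{cases}|K|^{a^2/2+O(a)}&\text{for }\Lambda^2U,\ S^2U\text{ and }H(U),\\ |K|^{a^2+O(a)}&\text{for }U\otimes U^\sigma\ (\sigma^2\neq1),\text{ and for }U^*\otimes U^\sigma\text{ when }\theta=1,\end{cases}
\end{equation}
and these are all the possibilities, up to automorphisms of the group.

\begin{lemma}
\label{list}
Let $\varepsilon>0$, and let $S\leq\GL_D(q)$ be quasisimple and absolutely irreducible, with $T=S/Z(S)$. If $\log_q|\Aut(T)|\geq\varepsilon D$ and $D$ is large in terms of $\varepsilon$, then $S$ is an alternating group on its fully deleted permutation module, or the image of a classical group of characteristic $p$ on a natural or quadratic module. The degree or rank of this group tends to infinity with $D$.
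\end{lemma}

\begin{proof}
As $|\Aut(T)|\leq|T|^2$, we have $D\leq(2/\varepsilon)\log_q|T|$. In particular, $T$ is large. If $T$ has Lie type and rank $l$ over a field of order $u$ prime to $p$, then the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL} give $u^{l/2}=O(D)$. This is impossible, since $\log|T|=O(l^2\log u)$.

Let $T=A_m$, so that $D\leq(2/\varepsilon)m\log_2m$. The faithful modules for $2.A_m$ have dimension exponential in $m$ \cite[Proposition 5.3.6]{KL}. For $m\geq15$, the only non-trivial irreducible $A_m$-module of dimension less than $m(m-5)/4$ is the fully deleted permutation module, by \cite[Theorem 7]{Jam}.

Let $T$ have Lie type and untwisted rank $l$ over $\F_{p^f}$, and let $q=p^h$. By Steinberg's theorems, the module is uniquely a product $\bigotimes_{j\in J}X_j^{(p^j)}$ of twists of non-trivial restricted modules, where $J$ is a set of residues modulo $f$. As it is realised over $\F_q$, we have $J+h=J$, so $|J|\geq f/h$. Since $|T|\leq p^{4l^2f}$, we obtain
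$$(l+1)^{|J|}\leq D\leq(8/\varepsilon)\,l^2|J|.$$
For large $D$, this forces $|J|\leq2$ and $l$ large, so $T$ is classical. By L\"ubeck \cite[Theorem 5.1]{Lub}, when $l>11$ the non-trivial restricted irreducible modules of dimension at most $l^3/8$ are natural or quadratic. This settles the case $|J|=1$. If $|J|=2$, then the bound on $D$ shows that both $X_j$ are natural, and the module is quadratic.
\end{proof}

\begin{lemma}
\label{quadratic}
Let $S$ be the image of a classical group on a quadratic module, and let $y$ be a linear map of that module that normalises $S$ and induces the automorphism $\alpha$ of $S/Z(S)$.
\begin{enumerate}
\item If $\alpha$ comes from $x\in\Delta$, then $\rho(y)\geq1-\kappa(x)-O(1/a)$. If also $\rho(x)\leq1/20$, then $\rho(y)\geq(9/5-O(1/a))\rho(x)$.
\item Otherwise $\alpha$ has even order, and $\rho(y)\geq1/2-O(1/a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
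Discarding two dimensions lowers the codimension of an eigenspace by at most $2$. By Schur's lemma, it is therefore enough to prove the bounds for some map inducing $\alpha$ on the whole space $U_1\otimes U_2$, $\Lambda^2U_1$ or $S^2U_1$.

(1) We use the action of $x$. For $U_1\otimes U_2$, apply Lemma~\ref{tensor}(2) and (3). In $\Lambda^2U_1$ and $S^2U_1$, eigenvectors are forms on $U_1^*$, so the first bound follows from Lemma~\ref{forms}. For the second, assume that $x-1$ has rank $s\leq a/20$. Choose $e_1,\ldots,e_s$ so that the vectors $f_i=e_i(x-1)$ span its image. Choose fixed vectors $u_1,\ldots,u_{a-2s}$ that are independent modulo this image. The products $f_iu_j=(e_iu_j)(x-1)$ are independent, so the $1$-eigenspace has codimension at least $s(a-2s)$. Its codimension is also at most $sa$, so every other eigenspace has dimension at most $a^2/20$. The second bound follows.

(2) The quotient of $\Aut(S/Z(S))$ by $\Delta/K^*$ permutes the natural modules regularly. Since $\alpha$ preserves $\{U_1,U_2\}$, these two modules are distinct and $\alpha$ interchanges them. Hence $\alpha$ has even order, and is induced on $U_1\otimes U_2$ by a map as in Lemma~\ref{tensor}(5).
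\end{proof}

\section{Proof of Theorem \ref{main}}
\label{s:main}

Suppose that the theorem is false. Then there is a sequence of reduced pairs $(G,V)$ with $d\to\infty$, none of which has a regular orbit or satisfies any of (i)--(iv). These pairs are admissible. In this section, asymptotic notation refers to this sequence, and we pass to subsequences freely.

The \textit{weight} of the factor $S_i$ is $\log|N_i|/\log|V|$, which is at most $d_i^2/d$. There are $n\leq\log_2d$ factors, and all but at most two have $d_i\leq d^{1/3}$. So we may assume that there are at most two \textit{large} factors, whose weights tend to limits $w_i\in(0,\infty]$, and that the remaining \textit{small} factors have total weight $o(1)$. Let $w$ be the sum of the $w_i$. Conjugate factors have equal weight, so $G$ permutes the large factors.

For a large factor, $d_i^2\geq\log_q|N_i|\geq\varepsilon d$ for some fixed $\varepsilon>0$. It is therefore quasisimple by Lemma~\ref{crude}, and is described by Lemma~\ref{list}. If there are two large factors, then $d_1d_2\leq d$, so $d_i=O(\sqrt d)$ for both. Both are then natural classical, because $\log_q|N_i|=O(d_i\log d_i)$ in the alternating and quadratic cases. We may assume that the type of each large factor is constant along the sequence.

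An element $g\in G_0$ that normalises each large factor has the form $g'\otimes g''$. Here $g'$ acts on the product of the large $V_i$, and $g''$ acts on the product of $V_0$ and the small $V_i$.

\begin{lemma}
\label{small}
There is $\eta=o(1)$ such that, for each $g'$ and each $\rho\geq0$, at most $|V|^{\eta\rho}$ cosets $Zg$ as above have $\rho(g'')\leq\rho$. In particular, the centraliser in $G$ of the large factors has order $|V|^{o(1)}$.
\end{lemma}

\begin{proof}
By (A2), $Zg$ is determined by $g'$ and the projective action of $g$ on the product of the small $V_i$. So the total number of cosets is at most $n!\prod|N_i|=|V|^{o(1)}$, where the product is over the small factors. This suffices when $\rho\geq1/4$.

Suppose that $g$ moves $V_i$ to another tensor factor, and choose $x\in\GL(V_i)$ with $\rho(x)\geq1/2$. By Lemma~\ref{tensor}(1), $\rho([x,g''])\geq1/2$, so $\rho(g'')\geq1/4$. Hence when $\rho<1/4$, the map $g''$ is a tensor product of maps $g_i$, and each has $\rho(g_i)\leq\rho$. By Lemma~\ref{crude}, there are at most $\prod|N_i|^{C\rho}$ cosets. The last claim follows since $|Z||G:G_0|\leq q^2$.
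\end{proof}

\begin{lemma}
No large factor is alternating.
\end{lemma}

\begin{proof}
Suppose that $A_m$ is a large factor. It is the only one, so it is normal in $G$. With $V=U\otimes_{\F_p}W$ as in \eqref{UW}, we have $G\leq\Sym(m)\times\GL_{\F_p}(W)$. Since the weight is bounded away from zero, $c=O(\log m)$. Since (iii) fails, $k=\min\{m,p^c-m\}$ is at least $100c$. Apply Lemma~\ref{subsets}, and take the complement if necessary; the elements of $W$ have sum zero. We obtain an $m$-subset of $W$ with sum zero and trivial stabiliser in $\AGL(W)$. Any ordering of it represents a vector $v\in V$. If $(x,y)$ fixes $v$, then an affine map with linear part $y$ preserves the subset, and so is the identity. As the entries are distinct, $x=1$ as well. Thus $G$ has a regular orbit, a contradiction.
\end{proof}

Every large factor now comes from a classical group, and satisfies $|K|^{\theta a^2}=|V|^{w_i+o(1)}$ when $w_i$ is finite. Call an element of $G$ \textit{outer} if it lies outside $G_0$, or interchanges two large factors, or induces on a large factor an automorphism outside $\Delta/K^*$.

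\begin{lemma}
\label{outer}
If $w\leq9/10$, then the proportion of vectors fixed by some outer element of prime order is at most $|V|^{-1/200}$.
\end{lemma}

\begin{proof}
Let $g$ be outer of prime order $r$. If $g\notin G_0$, then it fixes exactly $|V|^{1/r}$ vectors, by Hilbert's Theorem 90. If $g\in G_0$, then either it interchanges two large factors, or the large factor is quadratic. By Lemmas~\ref{tensor}(1),(5) and \ref{quadratic}(2), in both cases $r=2$ and $g$ fixes at most $|V|^{1/2+o(1)}$ vectors.

By Lemma~\ref{small}, $|G|\leq|V|^{w+o(1)}$. So the elements with $r\geq11$ contribute a proportion at most $|V|^{9/10-10/11+o(1)}$. Let $r\leq7$. By Lemmas~\ref{classical}(3) and \ref{small}, at most $|V|^{w(1-1/r)+o(1)}$ elements of order $r$ normalise each large factor. The same bound holds for the involutions that interchange two large factors, since the automorphism they induce is determined by an isomorphism from one factor to the other. So the primes $r\leq7$ contribute at most $|V|^{-(1-w)/2+o(1)}$.
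\end{proof}

\begin{lemma}
There is a large factor, and every large factor is natural classical.
\end{lemma}

\begin{proof}
Suppose first that there is no large factor. By Lemma~\ref{small}, at most $q^{\eta s}-1$ non-trivial cosets $Zg$ have $\rho(g)=s/d$. By \eqref{eigen}, the sum of $e(g)$ over all non-trivial cosets is at most
$$2\sum_{s\geq1}(q^{\eta s}-1)q^{-s}+|V|^{-1/2+o(1)}=O(\eta)+o(1).$$
Non-trivial scalars fix only the zero vector. With Lemma~\ref{outer}, this shows that almost every vector has trivial stabiliser, a contradiction.

Now suppose that the large factor $S$ is quadratic, so that $V$ is the sum of $c$ copies of a module $Y$ as in \eqref{sizeY}. Then $w=2\theta/c$ in the first case of \eqref{sizeY}, and $w=\theta/c$ in the second. The cases with $w\geq1$ make up the lower part of Table~\ref{tab:main}, so $w\leq2/3$. As $c$ is bounded, $|C_G(S)|=q^{O(1)}$.

By Lemma~\ref{outer}, we need only consider elements $1\neq g\in G_0$ that act on $S$ as some $x\in\Delta$. The bounds of Lemma~\ref{quadratic}(1) hold for $\rho(g)$, by Lemma~\ref{tensor}(1). The elements with $x$ scalar centralise $S$, and so fix in total a proportion at most $q^{O(1)}|V|^{-1/c}$ of $V$. By Lemma~\ref{classical}(2), those with $0<\rho(x)\leq1/20$ contribute at most
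$$q^{O(1)}\sum_{s\geq1}|V|^{(2w-9/5+o(1))s/a}.$$
This is $o(1)$, since $2w\leq4/3$ and $|V|^{1/a}\geq q^{a/3}$. The remaining elements have $\kappa(x)\leq19/20$. By Lemma~\ref{classical}(1), each of the at most $a^2$ values $\kappa$ of $\kappa(x)$ contributes at most $|V|^{(w-1)(1-\kappa)+o(1)}$. Again almost every vector has trivial stabiliser, a contradiction.
\end{proof}

Let $S_1$, and possibly $S_2$, be the large factors, with parameters $a_i,c_i,K_i,\theta_i$. Number them so that $w_1\geq w_2$, and put $w_2=0$ if there is only one. The next lemma is where castling is used.

\begin{lemma}
\label{gap}
Each large factor satisfies $c_i\geq a_i-\delta_i$ and $c_i\geq2\theta_ia_i-2$. Moreover, $w_1\leq1/2$ and $w_1w_2\leq1/5$. Consequently $w_2<9/20$ and $w\leq9/10$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}
\label{region}
c_i\geq2a_i\ \text{ if }\theta_i=1,\qquad c_i\geq a_i-\delta_i\geq a_i-2\ \text{ if }\theta_i=1/2.
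\end{equation}
If $S_i$ is normal, then this holds because the pair is reduced and (i) and (ii) fail. When there are two large factors, put $t=d/(a_1a_2)$ and $e_i=[F:K_i]$, so that $c_1=e_1ta_2$ and $c_2=e_2ta_1$. If $G$ interchanges the factors, then $c_i=e_ita_i$. In this case \eqref{region} holds unless $\theta_i=e_i=t=1$, which is in the first row of Table~\ref{tab:main}. This proves the claim, and hence $w_i=\lim\theta_ia_i/c_i\leq1/2$.

Suppose that there are two large factors. The numbers $f_i=e_i/\theta_i$ are integers, and $w_1w_2=\lim1/(t^2f_1f_2)$. So $t^2f_1f_2$ is eventually constant, and is at least $4$. Suppose that it equals $4$. The factor $S_i$ is $\SL_{a_i}(q)$ if $f_i=1$; it is $\SL_{a_i}(q^{1/2})$ or $\I_{a_i}(q)$ if $f_i=2$; and it is $\SL_{a_i}(q^{1/4})$ or $\I_{a_i}(q^{1/2})$ if $f_i=4$. Put $j_i=0$ if $\theta_i=1$, and $j_i=2$ otherwise. Up to the order of the factors, \eqref{region} leaves the following possibilities:
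\begin{itemize}
\item $(t,f_1,f_2)=(2,1,1)$ and $a_1=a_2$;
\item $(t,f_1,f_2)=(1,2,2)$ and $a_1-j_1\leq a_2\leq a_1+j_2$;
\item $(t,f_1,f_2)=(1,1,4)$ and $2a_1\leq a_2\leq2a_1+j_2$.
\end{itemize}
All of these are in Table~\ref{tab:main}. Hence $t^2f_1f_2\geq5$ and $w_1w_2\leq1/5$. It follows that $w_2\leq1/\sqrt5$ and $w_1+w_2\leq1/2+2/5$.
\end{proof}

We can now complete the proof. Write $U,a,c,K,\theta,M$ for the data of $S_1$, and let $V=U\otimes_KW$, so that $|V|=|K|^{ac}$. By Lemmas~\ref{kernel} and \ref{gap}, a proportion at least $1/(C|K|)$ of the vectors have trivial stabiliser in $M$. It therefore suffices to show that the proportion fixed by some element of prime order in $G\setminus M$ is $o(1/|K|)$.

Lemma~\ref{outer} deals with the outer elements. The others have the form $g=x\otimes y$ with $x\in\Delta$ and $y\in\GL_F(W)$. Since $2\theta a\leq c+2$, Lemma~\ref{classical}(2) shows that the number of $x$, up to scalars, with $\rho(x)=s/a\leq1/4$ is at most
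\begin{equation}
\label{countx}
|K|^{cs-s^2/2+O(s)}\leq|K|^{O(1)-s}\,|V|^{s/a}.
\end{equation}
For given $x$, and counting $y$ up to scalars, we have
\begin{align}
\#\{y:\rho(y)\leq\rho\}&\leq|V|^{(2w_2+o(1))\rho}\qquad(0\leq\rho\leq1/4),\label{county1}\\
\#\{y:\kappa(y)\geq\kappa\}&\leq|V|^{w_2(1-\kappa)+o(1)},\label{county2}
\end{align}
uniformly in $\rho$ and $\kappa$. If $w_2=0$, then these follow from Lemma~\ref{small}. Otherwise $y=x_2\otimes g''$, where $\rho(x_2),\rho(g'')\leq\rho(y)$ and $\kappa(x_2)\geq\kappa(y)$ by Lemma~\ref{tensor}. We then count $x_2$ by Lemma~\ref{classical} and $g''$ by Lemma~\ref{small}.

Put $\gamma=1/100$. We divide the elements $g\notin M$ into three sets.

\begin{enumerate}
\item[(a)] \textit{$\rho(x)\leq\gamma$ and $y$ is a scalar.} Scale $x$ so that its largest eigenspace is its fixed space. Then $g=\lambda x$ with $\lambda\in F^*$, and $\lambda\neq1$ since $g\notin M$. So $g$ fixes at most $|V|^\gamma$ vectors. By \eqref{countx}, these elements contribute a proportion at most $|V|^{2\gamma-1+o(1)}$.

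\item[(b)] \textit{$\rho(x)\leq\gamma$ and $0<\rho(y)\leq\gamma$.} By Lemma~\ref{tensor}(3),
$$\rho(x)+(1-2\gamma)\rho(y)\leq\rho(g)\leq2\gamma.$$
Since $\dim_FW=d/a$, we have $|V|^{\rho(y)}=q^{ja}$ for some integer $j\geq1$. By \eqref{eigen}, \eqref{countx} and \eqref{county1}, and since $2w_2<9/10$, these elements contribute at most
$$2\sum_{s\geq0}|K|^{O(1)-s}\sum_{j\geq1}q^{(2w_2-1+2\gamma+o(1))ja}\leq|K|^{O(1)-a/20}.$$

\item[(c)] \textit{$\rho(x)>\gamma$ or $\rho(y)>\gamma$.} Put $\kappa_1=\kappa(x)$ and $\kappa_2=\kappa(y)$. There are at most $d^2$ possible pairs $(\kappa_1,\kappa_2)$, and $\min\{\kappa_1,\kappa_2\}\leq1-\gamma$ by Lemma~\ref{tensor}(4). By \eqref{eigen}, \eqref{county2} and Lemmas~\ref{tensor}(2) and \ref{classical}(1), each pair contributes at most $|V|^{E+o(1)}$, where
\begin{align*}
E&=w_1(1-\kappa_1)+w_2(1-\kappa_2)-1+\sqrt{\kappa_1\kappa_2}\\
&\leq-\tfrac1{20}(1-\kappa_2)-\tfrac12\bigl(\sqrt{\kappa_1}-\sqrt{\kappa_2}\bigr)^2.
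\end{align*}
On $[0,1]^2$ the last expression vanishes only at $(1,1)$. So $E$ is at most a negative absolute constant.
\end{enumerate}

Each contribution is $o(1/|K|)$. Hence $G$ has a regular orbit on $V$, and this contradiction proves Theorem~\ref{main}. \qed

\section{Proofs of Theorem \ref{base} and Corollary \ref{hls}}
\label{s:base}

\begin{proof}[Proof of Theorem~$\ref{base}$]
Let $d=\dim_F(V)$ be large, and let $c$ denote multiplicity in $V$, so that the multiplicity in $V^k$ is $ck$. The inequality $b(G)\geq\beta(G)$ follows from $|G|\leq|V|^{b(G)}$, Lemma~\ref{kernel} and the remark after it. Put $k=\beta(G)+1\geq2$. We show that $G$ has a regular orbit on $V^k$.

Suppose that $(G,V^k)$ is reduced. By the definition of $\beta(G)$, cases (i) and (ii) of Theorem~\ref{main} do not occur. In case (iii) we would have $2(m-1)\leq p^{ck}<m+100ck$, which bounds $m$ and $ck$, and hence $d$. In case (iv) we would have $k=2$, so $|G|\leq|V^2|^{1/2}$, whereas the groups in Table~\ref{tab:main} have order at least $|V^2|^{1-o(1)}$. So there is a regular orbit.

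Suppose instead that $G$ has a normal natural component $S=\SL_a(K)$ with $a<ck<2a$, and castle once. Since $c(k-1)\geq a$, we have $a^\sharp=ck-a\geq c\geq d/a$. Also $c<a$, so $a>\sqrt d$. The new pair has dimension at least $a^\sharp k\geq ck>\sqrt d$. The group $S^\sharp$ has multiplicity $ck>2a^\sharp$. Every other component acts on a tensor factor of dimension at most $d/a$, and has multiplicity at least $a^\sharp k\geq2d/a$. Thus every multiplicity exceeds $\sqrt d$ and is at least twice the dimension of the corresponding tensor factor. So the new pair is reduced, and it does not satisfy (i), (ii) or (iii), or lie in the lower part of Table~\ref{tab:main}. In the upper part we would have $t\geq k\geq2$, so only the first row with $t=2$ is possible. Since $a^\sharp k>2$, one of the two components would be $S^\sharp$, with multiplicity $2a^\sharp$, a contradiction. By Theorem~\ref{main} and Lemma~\ref{castle}, there is a regular orbit on $V^k$.

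For the second bound, suppose that $G$ has no regular orbit on $V^k$, where now $k\geq1$ is arbitrary. We must show that $|G|^2>|V|^k$. If $(G,V^k)$ is not reduced, or satisfies (ii), then $G$ contains $S=\SL_a(K)$ with $ck\leq2a-1$ and $a$ large. So $|S|^2>|K|^{2a^2-6}>|K|^{ack}=|V|^k$. In case (i), $a$ is again large. If $S$ is not orthogonal, then $ck\leq a-1$ and $|S|^2\geq|K|^{a^2-O(1)}$. If $S$ is orthogonal, then $ck\leq a-2$ and $|S|^2\geq|K|^{a^2-a-O(1)}$. Both give $|S|^2>|V|^k$. In case (iii), $m$ is large and $p^{ck}\leq2m$, so $|V|^k\leq(2m)^m<(m!/2)^2$. In case (iv), $|G|\geq|V^k|^{1-o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{hls}$]
Let $G$ be primitive on $V$, with no regular orbit and no component of Lie type in characteristic $p$. Then $(G,V)$ is reduced. If $d\geq d_0$, then Theorem~\ref{main}(iii) holds, and if $d=1$, then $G\leq\GammaL_1(q)$. So let $2\leq d<d_0$. It suffices to bound $q$.

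The lower bounds on degrees quoted in the proof of Lemma~\ref{list} show that the components of $G$ have bounded order. By the proof of Lemma~\ref{admissible}, any other factor is abelian modulo $Z$. So $|ZG_0/Z|$ is bounded, by (A2) and Lemma~\ref{crude}. The non-trivial elements of $G_0$ therefore fix in total a proportion $O(1/q)$ of $V$.

Now let $\sigma\in\Aut(F)$ have prime order $r$. The $\sigma$-semilinear elements of $G$ lie in boundedly many cosets of $Z$. Each coset contains at most $(q-1)/(q^{1/r}-1)\leq2q^{1-1/r}$ elements of order $r$, and each of these fixes a proportion $q^{-d(1-1/r)}$ of $V$. As $d\geq2$, summing over $\sigma$ gives a proportion $O(q^{-1/2}\log q)$. Every vector is fixed by an element of prime order, so $q$ is bounded.
\end{proof}

\end{document}
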